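\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HDiv}{HDiv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\dlog}{dlog}

\title[Arbitrary multi-section rings]{Divisor class groups and graded canonical modules of arbitrary multi-section rings}
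\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the multi-section ring of finitely many real Weil divisors on a normal variety over a field. With no positivity assumption, we decide when $T$ is a Krull domain. Whenever it is, we determine its homogeneous prime ideals of height one, its divisor class group and its graded canonical module, whether or not $T$ is Noetherian. This extends a theorem of Kurano, which requires a projective variety, integral divisors with an ample positive combination and, for the canonical module, finite generation.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to remove the hypotheses from Kurano's description \cite{K} of the divisor class group and the canonical module of a multi-section ring.

Let $X$ be a normal variety of dimension $d>0$ over a field $k$, not necessarily projective, with function field $K$. Let $C^1(X)$ be its set of prime divisors. An \emph{$\RR$-divisor} is a finite sum $F=\sum_VF_VV$ with real coefficients, and $H^0(X,\OO(F))$ consists of $0$ and the $a\in K^\times$ with $\dv_X(a)+F\ge0$.

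Fix $\RR$-divisors $D_1,\dots,D_s$ and a subset $J\subset\{1,\dots,s\}$. Write $D(n)=\sum_in_iD_i$ and $t^n=t_1^{n_1}\cdots t_s^{n_s}$, and put
\[
T=\bigoplus_{\substack{n\in\ZZ^s\\ n_j\ge0\ (j\in J)}}H^0(X,\OO(D(n)))\,t^n\ \subset\ K[t_1^{\pm1},\dots,t_s^{\pm1}].
\]
The cases $J=\{1,\dots,s\}$ and $J=\emptyset$ are the rings $T(X;D_1,\dots,D_s)$ and $R(X;D_1,\dots,D_s)$ of \cite{K}.

Let $H$ be the group of all $at^n$ with $a\in K^\times$ and $n\in\ZZ^s$. Put $\PP=C^1(X)\sqcup J$ and
\[
v_V(at^n)=\ord_V(a)+D(n)_V,\qquad v_j(at^n)=n_j,\qquad \dv(h)=\sum_{p\in\PP}v_p(h)[p].
\]
We identify $[V]$ with $V$. Taking the minimum over homogeneous components extends each $v_p$ to a real valuation of $K(t_1,\dots,t_s)$. Thus
\[
Q_p=\{x\in T\mid v_p(x)>0\}
\]
is a homogeneous prime ideal. Our starting point is the following.

\begin{Theorem}[Kurano {\cite[Theorem 1.3]{K}}]\label{Kurano}
Suppose that $X$ is projective, $J=\{1,\dots,s\}$, the $D_i$ have integer coefficients, and $D(n)$ is an ample Cartier divisor for some $n$ with positive integer entries. Let $U$ be the set of $j$ with $\td_kT/Q_j=d+s-1$. Then $T$ is a Krull domain, its homogeneous primes of height one are the $Q_V$ and the $Q_j$ with $j\in U$, and
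\[
\Cl(T)\simeq\Cl(X)\Big/\sum_{j\notin U}\ZZ\overline{D_j}.
\]
If $T$ is Noetherian, then $\omega_T\simeq\bigoplus_{n_j\ge1\ (j\in U)}H^0(X,\OO(K_X+D(n)))\,t^n$.
\end{Theorem}

The case of one ample $\QQ$-divisor is due to Watanabe \cite{W}, and the analogue for $J=\emptyset$ to Elizondo--Kurano--Watanabe \cite{EKW} and Hashimoto--Kurano \cite{HK}. That analogue has versions for $\QQ$-divisors (\cite{HK} for the canonical module, Arai--Echizenya--Kurano \cite[Theorem 7.1]{AEK} for the class group). Hashimoto \cite{H3} extended it to non-projective schemes, still with an ample combination of the $D_i$. Over an algebraically closed field of characteristic zero, Petersen and S\"u\ss\ \cite{PS} computed both invariants for the proper polyhedral divisors of Altmann and Hausen \cite{AH}. These satisfy semiampleness and bigness conditions, and their rings are finitely generated. Without positivity, the Krull property is known for rational coefficients \cite{EKW,AEK}, and Hashimoto \cite[Lemma 6.4]{H1} showed in great generality that the class group of an invariant ring is a subquotient of an equivariant class group.

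For arbitrary divisors, $Q_V$ can be zero or have height at least two, several $p$ can give the same prime of height one, and $\omega_T$ is not governed by $K_X$. We need three pieces of notation to deal with this.

First, let $S=T\cap H$, and let $G$ be the subgroup of $H$ generated by $S$. Let $\Lambda=\deg G\subset\ZZ^s$ have rank $l$, and let $K_0=(G\cap K)\cup\{0\}$ be the degree zero part of $S^{-1}T$. When $X$ is projective, $K_0$ is the function field of the base of the Iitaka fibration. Put $r=\td_kT=\td_kK_0+l$. The maps $v_p$, $\dv$ and $\deg$ extend linearly to $M=G\otimes_\ZZ\RR$, which we write additively. Put
\[
M^+=\{x\in M\mid\dv(x)\ge0\},\qquad M_p^+=\{x\in M^+\mid v_p(x)=0\},
\]
and let $c(p)$ be the codimension in $M$ of the span of the face $M_p^+$. We divide $\PP$ into
\[
\PP_0=\{c(p)=0\},\qquad\PP_1=\{c(p)=1\},\qquad\PP_2=\{c(p)\ge2\}.
\]
Since $S$ spans $M$, we have $p\in\PP_0$ if and only if $v_p(G)=0$, that is, $Q_p=0$. Let $\dv^\circ(h)$ be $\dv(h)$ with the terms in $\PP_2$ deleted. For $F\in\bigoplus_{p\notin\PP_2}\RR[p]$, let $N_F$ be the graded $T$-module spanned by the $h\in H$ with $\dv^\circ(h)+F\ge0$.

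Second, suppose that $T$ is a Krull domain. By Lemma~\ref{open}, there is a $\mathbb G_m^s$-stable open subscheme $Z\subset\Spec T$ of finite type over $k$ which contains all primes of height at most one. We define the \emph{graded canonical module} by
\[
\omega_T=H^0(Z,\omega_Z).
\]
Two choices of $Z$ differ in codimension at least two, so $\omega_T$ depends only on the graded $k$-algebra $T$. If $T$ is finitely generated, we may take $Z=\Spec T$ and obtain the usual module. If $k$ is perfect, we may take $Z$ smooth, and $\omega_T$ is the double dual of $\bigwedge^r\Omega_{T/k}$.

Third, fix a non-zero rational section $\eta$ of the canonical sheaf of a variety with function field $K_0$. If $v_p$ is trivial on $K_0$, put $\alpha_p=0$. Otherwise $p=V\in C^1(X)$ and $\ord_V|_{K_0}=m_V\ord_W$, where $m_V$ is a positive integer and $W$ is a prime divisor on some normal projective model of $K_0$ (Lemma~\ref{restrict}). In that case put
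\[
\alpha_V=m_V(1+\ord_W\eta).
\]

Here is our main result.

\begin{Theorem}\label{Main}
Let $X$, $D_1,\dots,D_s$ and $J$ be arbitrary.
\begin{enumerate}
\item $T$ is a Krull domain if and only if $v_p(G)$ is discrete in $\RR$ for every $p\in\PP_1$. In particular, this holds for $\QQ$-divisors.
\end{enumerate}
Suppose that $T$ is a Krull domain, and write $v_p(G)=\mu_p\ZZ$ with $\mu_p>0$ for $p\in\PP_1$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The set $\PP_2$ is finite, and
\[
p\in\PP_1\iff\hgt Q_p=1\iff\td_kT/Q_p=r-1.
\]
Every homogeneous prime of height one is some $Q_p$. For $p,p'\in\PP_1$, we have $Q_p=Q_{p'}$ if and only if $v_p$ and $v_{p'}$ are proportional on $G$.
\item The assignment $Q\mapsto\sum_{Q_p=Q}\mu_p[p]$ induces an injection
\[
\Cl(T)\longrightarrow\Big(\bigoplus_{p\notin\PP_2}\RR[p]\Big)\Big/\dv^\circ(H).
\]
The class of $F$ is in the image if and only if $N_FN_{-F}$ is contained in no prime of $T$ of height at most one. It is then the image of the class of the divisorial module $N_F$.
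\item The sum
\[
\Theta=\sum_{p\in\PP_1}(\alpha_p-\mu_p)[p]
\]
is finite, and $\omega_T\simeq N_\Theta$ as $\ZZ^s$-graded modules. The class of $\omega_T$ maps to that of $\Theta$. Hence $\omega_T$ is free if and only if $\Theta\in\dv^\circ(H)$.
\end{enumerate}
\end{Theorem}

No separability or tameness of $K/K_0$ is assumed in (4). The next theorem reads off the partition of $\PP$ from the Iitaka fibration. It extends the description of extremal rays and vertices in \cite{PS}.

\begin{Theorem}\label{Iitaka}
Let $p\in\PP$. Choose a normal projective model $Y$ of $K_0$ on which the center of $v_p|_{K_0}$ has codimension $\delta\le1$, and let $f\colon X\dashrightarrow Y$ be the induced map. Let $\Sigma_p\subset\Lambda\otimes\RR$ be the set of degrees of those $x\in M$ for which
\[
\dv(x)=f^*A+E,\qquad A\text{ ample Cartier on }Y,\quad E\ge0,\quad E_p=0.
\]
If $\Sigma_p=\emptyset$, then $c(p)\ge2$. Otherwise $c(p)=\delta+l-\dim\operatorname{span}\Sigma_p$.
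\end{Theorem}

The pull-back $f^*A$ makes sense because $f$ is defined in codimension one. When some $D(n)$ is big, everything can be expressed on $X$.

\begin{Theorem}\label{Big}
Let $X$ be projective. The following are equivalent:
\begin{enumerate}
\item[(a)] for some $n\in\ZZ^s$ with $n_j\ge0$ $(j\in J)$, $D(n)$ is linearly equivalent to the sum of an ample Cartier divisor and an effective $\RR$-divisor;
\item[(b)] $\PP_0=\emptyset$;
\item[(c)] $r=d+s$.
\end{enumerate}
Assume these conditions. Consider all relations $D(n)\sim_\RR A+E$ with $n\in\RR^s$, $n_j\ge0$ $(j\in J)$, $A$ ample Cartier and $E\ge0$. Let $\EE$ be the finite set of prime divisors that occur in every such $E$, and let $X^\circ$ be the complement of their union. Let $U$ be the set of $j\in J$ such that $n_j=0$ in some such relation. Then $\PP_2=\EE\cup(J\setminus U)$, and the following hold.
\begin{enumerate}
\item $T$ is a Krull domain if and only if all $D_i|_{X^\circ}$ have rational coefficients.
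\end{enumerate}
In that case let $e_V$ be the least common denominator of the $(D_i)_V$, for $V\notin\EE$. Put $\Delta=\sum_{V\notin\EE}(1-1/e_V)V$, and let $\Cl(X^\circ,\Delta)$ be $\bigoplus_{V\notin\EE}\ZZ\frac1{e_V}V$ modulo the principal divisors of $X^\circ$.
\begin{enumerate}
\setcounter{enumi}{1}
\item There is an exact sequence
\[
0\longrightarrow\sum_{j\notin U}\ZZ\overline{D_j}\longrightarrow\Cl(X^\circ,\Delta)\stackrel q\longrightarrow\Cl(T)\longrightarrow0,
\]
where $q(\overline F)$ is the class of $\bigoplus_{n_j\ge0\ (j\in U)}H^0(X^\circ,\OO(F+D(n)))\,t^n$.
\item As graded modules,
\[
\omega_T\simeq\bigoplus_{n_j\ge1\ (j\in U)}H^0(X^\circ,\OO(K_X+\Delta+D(n)))\,t^n,
\]
and the class of $\omega_T$ is $q(\overline{K_X+\Delta+\sum_iD_i})$.
\end{enumerate}
\end{Theorem}

In the situation of Theorem~\ref{Kurano} we have $\EE=\emptyset$ and $\Delta=0$, so we recover that theorem without its Noetherian hypothesis. For $\RR$-Cartier divisors, $\EE$ is the divisorial part of the intersection of the augmented base loci of the $D(n)$. For one big divisor, the fact that poles along this locus give no new sections is due to Fulger, Koll\'ar and Lehmann \cite{FKL}.

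In the Noetherian case $\omega_T$ is often defined as the graded dual of the top local cohomology. The following explains why we do not proceed in this way.

\begin{Proposition}\label{LC}
Let $X$ be projective and $J=\{1,\dots,s\}$. If $T$ is not Noetherian, then the \v Cech local cohomology $H^r_I(T)$ vanishes for every finitely generated homogeneous ideal $I$.
\end{Proposition}

\begin{Remark}
Let the $D_i$ have integer coefficients, and let $X^\circ$ be the complement of the prime divisors in $\PP_2$. By Theorem~\ref{Main}~(3), $\Cl(T)$ is a subgroup of
\[
\Cl(X^\circ)\Big/\sum_{j\notin J\setminus\PP_2}\ZZ\overline{D_j}.
\]
It is a proper subgroup if there is some $p\in\PP_0$, since then $N_{-[p]}=0$. So on a projective variety, bigness is exactly the condition under which $\Cl(T)$ is the whole of this quotient.
\end{Remark}

\section{Examples}

\begin{Example}
We take Zariski's non-Noetherian ring \cite{Z}. Let $X$ be the blow-up of $\mathbb P^2_{\mathbb C}$ at twelve points of a smooth cubic. Let $C$ be the strict transform of the cubic and $F$ the pull-back of a general line. Put $D=F+C$, so that $D\cdot C=0$, and choose the points so that $D|_C$ is not torsion. Let $s=1$, $J=\{1\}$ and $D_1=D$.

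The divisor $A=2F+C$ is ample by Nakai's criterion, and $2D=A+C$. As $D\cdot C=0$, we get $\EE=\{C\}$. Also $U=\emptyset$ and $K_X\sim-C$. Theorem~\ref{Big} gives
\[
\Cl(T)\simeq\Cl(X)/(\ZZ\overline C+\ZZ\overline F)\simeq\ZZ^{11},\qquad\omega_T\simeq T.
\]
The formulas of Theorem~\ref{Kurano} would give $\ZZ^{12}$ and the irrelevant maximal ideal.

Now take $D_1=D+\lambda C$ with $\lambda>-1$ irrational. If $\lambda>0$, then $\EE=\{C\}$ and $T$ is a Krull domain. If $\lambda<0$, then $D_1$ is ample, $\EE=\emptyset$, and $T$ is not a Krull domain.
\end{Example}

\begin{Example}
Let $X$ be projective. In each case below, Theorem~\ref{Big}~(3) shows that $\omega_T$ is free, with no assumption on finite generation or on the characteristic.

If $\Cl(X)$ is free of finite rank, then $\omega_{\mathrm{Cox}(X)}\simeq\mathrm{Cox}(X)(\overline{K_X})$. The Noetherian case is in \cite{HK}.

Let $\Delta$ have coefficients of the form $1-1/e$ with $e$ a positive integer, and let $T$ be the section ring of a big divisor $\pm(K_X+\Delta)$. Then $U=\emptyset$ and $\omega_T\simeq T(\pm1)$, whatever the singularities of $(X,\Delta)$.

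Let $T$ be the symbolic Rees ring of the space monomial curve with pairwise coprime weights $a,b,c$. In the presentation of \cite[Example 2.3]{K} one has $s=2$, $\EE=\emptyset$, $U=\{1\}$ and $K_X=-D_1-(a+b+c)D_2$. Hence $\omega_T\simeq T(-1,-a-b-c)$. This includes the weights $(25,29,72)$ in characteristic zero, for which $T$ is not Noetherian \cite{GNW}.
\end{Example}

\begin{Example}
Here no $D(n)$ is big. Let $C$ be an elliptic curve over $k=\mathbb C$, let $P\in C$, and let $\mathfrak d$ be a non-torsion divisor of degree zero on $C$. Let $f\colon X\to C$ be obtained by blowing up a point of $C\times\mathbb P^1$ over $P$, so that $f^*P=E_1+E_2$. Put $D_1=E_1+f^*\mathfrak d$, $D_2=E_2$ and $J=\{1,2\}$. Then
\[
T_n=H^0\big(C,\OO(\min(n_1,n_2)P+n_1\mathfrak d)\big)\,t^n .
\]
The cone of degrees is not closed, so $T$ is not Noetherian. We have $K_0=k(C)$, $\Lambda=\ZZ^2$ and $r=3$.

The set $\PP_0$ consists of the horizontal curves. Applying Theorem~\ref{Iitaka} to $t^n$ with $0<n_1\le n_2$ or $0<n_2\le n_1$ shows that all vertical curves lie in $\PP_1$. They give distinct primes, with $\mu_V=m_V=1$. Since $T/Q_1=k[t_2]$ and $T/Q_2=k$, we have $\PP_2=\{1,2\}$. Taking an invariant differential for $\eta$ gives $\Theta=0$. Therefore
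\[
\Cl(T)\simeq\Pic(C)/\ZZ(\overline{P+\mathfrak d})\simeq\Pic^0(C),\qquad\omega_T\simeq T,
\]
although $H^0(X,\OO(K_X+D(n)))=0$ for every $n$.
\end{Example}

\section{Proof of Theorem~\ref{Main}}

Choose $u_1,\dots,u_l\in G$ whose degrees form a basis of $\Lambda$. Then
\[
S^{-1}T=K_0[u^{\pm1}]:=K_0[u_1^{\pm1},\dots,u_l^{\pm1}]
\]
is a factorial ring with unit group $G$. Let $L$ be its field of fractions. For $p\notin\PP_0$, write $p'\approx p$ if $v_{p'}$ is a non-zero multiple of $v_p$ on $M$. The factor is then positive, because both are non-negative on $S$. In this case $Q_{p'}=Q_p$ and $c(p')=c(p)$.

Multiplying homogeneous elements of the ideals $Q_p$, we see:
\begin{equation}\label{star}
\parbox{0.8\textwidth}{for each finite subset of $\PP\setminus\PP_0$, there is $g\in S$ whose values $v_p(g)$ on that subset are as large as we please.}
\end{equation}

\begin{Lemma}\label{convex}
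\begin{enumerate}
\item If $h\in H$ and $v_p(h)\ge0$ for all $p\in\PP_0$, then $h\in G$.
\item Let $p\notin\PP_0$. Then $p\in\PP_1$ if and only if some $y\in M$ satisfies
\begin{equation}\label{sign}
v_p(y)<0,\qquad v_{p'}(y)\ge0\quad\text{for all }p'\not\approx p.
\end{equation}
If so, $y$ can be taken in $G$.
\item $N_0=T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{star}, $gh\in S$ for some $g\in S$.

(2) Suppose that $y$ satisfies \eqref{sign}. The projection $x\mapsto x-(v_p(x)/v_p(y))y$ maps $M$ onto $\ker v_p$ and $M^+$ into $M_p^+$. Since $M^+$ spans $M$, the face $M_p^+$ spans $\ker v_p$, and $p\in\PP_1$.

Conversely, suppose that $M_p^+$ spans $\ker v_p$, and take $g\in S\cap Q_p$. If $p'\not\approx p$ and $v_{p'}(g)>0$, then $v_{p'}$ does not vanish on $\ker v_p$, so it is positive somewhere on $M_p^+$. There are finitely many such $p'$. Hence there is $x\in M_p^+$ with $v_{p'}(x)\ge v_{p'}(g)$ for all of them, and $y=x-g$ satisfies \eqref{sign}.

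Write $y=\sum_i\lambda_ih_i$ with $h_i\in G$ and $\lambda_i\in\RR$. Let $\Pi\subset\PP\setminus\PP_0$ be the union of the supports of the $\dv(h_i)$, and take $g'\in S$ with positive values on $\Pi$. For a small rational $\epsilon>0$, the element $y+\epsilon g'$ satisfies \eqref{sign} with strict inequalities on $\Pi$. So we may replace the $\lambda_i$ by nearby rational numbers and clear denominators.

(3) Clearly $T\subset N_0$. Let $h\in N_0\cap H$, so that $h\in G$ by (1). Suppose that the finite set $\Pi=\{p\mid v_p(h)<0\}\subset\PP_2$ is not empty. For $p,p'\in\Pi$, the linear forms $\tau_p=-v_p/v_p(h)$ and $\tau_{p'}$ on $M$ coincide exactly when $p\approx p'$. A convex cone spanning $M$ is not covered by finitely many hyperplanes. So there is $x\in M^+$ at which the distinct forms take distinct values. Choose $p\in\Pi$ with $\tau_p(x)$ minimal. For $\tau$ slightly larger than $\tau_p(x)\ge0$, the element $x+\tau h$ satisfies \eqref{sign}. Then $p\in\PP_1$, a contradiction. Hence $h\in T$.
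\end{proof}

We now prove Theorem~\ref{Main}~(1). By Lemma~\ref{convex}~(3),
\[
T=K_0[u^{\pm1}]\cap\bigcap_{p\in\PP_1}\{x\in L\mid v_p(x)\ge0\}.
\]
The value group of $v_p$ on $L$ is $v_p(G)$, and each $x\in L^\times$ has $v_p(x)=0$ for almost all $p$. So $T$ is a Krull domain if $v_p(G)$ is discrete for all $p\in\PP_1$.

For the rest of this section, assume that $T$ is a Krull domain. The homogeneous elements of a prime ideal generate a prime ideal. Hence a prime of height one is homogeneous if and only if it meets $S$.

Let $Q$ be such a prime, and take $h\in Q\cap S$. Suppose that $Q_p\not\subset Q$ for each of the finitely many $p\in\PP_1$ with $v_p(h)>0$. A product of elements of the sets $(S\cap Q_p)\setminus Q$ then gives $x\in S\setminus Q$ with $x/h\in N_0=T$, which is absurd. So $h\in Q_p\subset Q$ for some $p\in\PP_1$, and $Q=Q_p$.

Next let $p\in\PP$ be any index such that $Q_p$ has height one. The valuation ring of $v_p$ in $L$ dominates the discrete valuation ring $T_{Q_p}$, so the two are equal. Thus
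\begin{equation}\label{mu}
v_p|_L=\mu_p\ord_{Q_p},\qquad v_p(G)=\mu_p\ZZ
\end{equation}
for some $\mu_p>0$. In particular $Q_{p'}=Q_p$ implies $p'\approx p$. By the preceding paragraph, $p\in\PP_1$.

Conversely, let $p\in\PP_1$, and take $y\in G$ satisfying \eqref{sign}. Then $y\notin T$, and $y$ is a unit of $S^{-1}T$. So $\ord_Q(y)<0$ for some homogeneous prime $Q=Q_{p'}$ of height one. By \eqref{mu} and \eqref{sign}, $p'\approx p$. Hence $Q_p=Q$ has height one, and $v_p(G)$ is discrete.

This proves (1). It also proves (2), except for the finiteness of $\PP_2$ and the criterion by transcendence degree.

\begin{Lemma}\label{generic}
There are $g\in S$ and a finitely generated normal $k$-algebra $C$ with field of fractions $K_0$ such that $T[1/g]=C[u^{\pm1}]$. The set $\PP_2$ is finite.
\end{Lemma}

\begin{proof}
Take $g_1\in S$ such that all $u_i^{\pm1}$ lie in $T[1/g_1]$. Then $T[1/g_1]=C_1[u^{\pm1}]$, where the degree zero part $C_1$ has field of fractions $K_0$. Let $\Spec B$ be a non-empty affine open subset of $X$ meeting no $V$ with $v_V(g_1)>0$. Then $C_1\subset B$.

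Choose a finitely generated subalgebra $C_2\subset C_1$ with field of fractions $K_0$. By generic freeness \cite[Theorem 24.1]{Mat}, there is $0\ne b\in C_2$ such that $B[1/b]$ is free over $C=C_2[1/b]$. Faithful flatness gives $K_0\cap B[1/b]=C$. So $C$ is normal and $C_1[1/b]=C$. Write $b=g_2/g_1^N$ with $g_2\in S$, and put $g=g_1g_2$. Then $T[1/g]=C[u^{\pm1}]$.

All but finitely many $V$ meet $\Spec B[1/b]$. For these, $g\notin Q_V$, and $Q_VT[1/g]$ is extended from the center of $\ord_V$ on $C$. That center has height at most one by going down. Thus $\hgt Q_V\le1$, and $V\notin\PP_2$.
\end{proof}

We turn to (3). Let $\HDiv(T)$ be the free abelian group on the homogeneous primes of height one. Since $S^{-1}T$ is factorial with unit group $G$, we have $\Cl(T)=\HDiv(T)/\dv_T(G)$. Put
\[
\Phi(Q)=\sum_{Q_p=Q}\mu_p[p].
\]
This sum is finite because $Q$ meets $S$. The resulting map $\Phi$ on $\HDiv(T)$ is injective, and $\Phi(\dv_T(h))=\dv^\circ(h)$ for $h\in G$ by \eqref{mu}.

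Suppose that $\Phi(\Xi)=\dv^\circ(h)$ with $h\in H$. Then $v_p(h)=0$ on $\PP_0$, so $h\in G$ by Lemma~\ref{convex}~(1), and $\Xi=\dv_T(h)$. This proves the injectivity in (3). Lemma~\ref{convex}~(1) and \eqref{mu} also give
\begin{equation}\label{module}
N_{\Phi(\Xi)}=\{x\in L^\times\mid\dv_T(x)+\Xi\ge0\}\cup\{0\},
\end{equation}
since both sides are graded submodules of $S^{-1}T$ with the same homogeneous elements. Moreover $N_{F+\dv^\circ(h)}=h^{-1}N_F$. So the ideal $N_FN_{-F}\subset N_0=T$ depends only on the class of $F$. If $F=\Phi(\Xi)$, then by \eqref{module} this ideal becomes the unit ideal after localizing at any prime of height at most one.

Conversely, assume that $N_FN_{-F}$ lies in no such prime. For each homogeneous prime $Q$ of height at most one, choose $h_Q\in N_F\cap H$ and $h'_Q\in N_{-F}\cap H$ with $h_Qh'_Q\notin Q$. If $Q_p=Q$, the non-negative numbers $v_p(h_Q)+F_p$ and $v_p(h'_Q)-F_p$ add up to zero. Hence
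\[
F_p=-v_p(h_Q)\qquad\text{whenever }Q_p=Q.
\]
Applying this to $Q=(0)$, we may change $F$ within its class so that it vanishes on $\PP_0$. Choose the $h_Q$ anew for this $F$. They now lie in $G$ by Lemma~\ref{convex}~(1). So $F=\Phi(-\sum_Q\ord_Q(h_Q)Q)$, where the sum over homogeneous primes of height one is finite because $F$ has finite support. This proves (3).

The next lemma is standard and does not use the Krull property.

\begin{Lemma}\label{restrict}
If $\ord_V$ is not trivial on $K_0$, then $\OO_{X,V}\cap K_0$ is the local ring of a prime divisor $W$ on a normal projective model of $K_0$.
\end{Lemma}

\begin{proof}
Let $\kappa$ be the residue field of $\OO_{X,V}\cap K_0$, and put $d_0=\td_kK_0$. Lifts of elements of $k(V)$ that are algebraically independent over $\kappa$ are algebraically independent over $K_0$. Hence $\td_\kappa k(V)\le d-d_0$, that is, $\td_k\kappa\ge d_0-1$. Take a normal finitely generated subalgebra of $\OO_{X,V}\cap K_0$ which has field of fractions $K_0$ and contains lifts of $d_0-1$ algebraically independent elements of $\kappa$. The center of $\ord_V$ on it has height one. Its local ring is a discrete valuation ring dominated by $\OO_{X,V}\cap K_0$, hence equal to it. Now normalize a projective closure.
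\end{proof}

We use the following facts about canonical sheaves of varieties over $k$. See \cite[Chapter III]{RD} and \cite{Co}, and for the equivariant statements \cite[Theorem 28.11]{H} and \cite[Definition 3.1, Remark 3.2]{HK}.
\begin{itemize}
\item The canonical sheaf commutes with open immersions, and it is reflexive of rank one on a normal variety. So its generic stalk depends only on the function field, and the order of a rational section along a prime divisor depends only on the local ring of that divisor.
\item If $\psi\colon Z\to Y$ is smooth of relative dimension $l$, then $\omega_Z=\psi^*\omega_Y\otimes\bigwedge^l\Omega_{Z/Y}$. This is compatible with open immersions and with torus actions.
\item If $Z$ is flat over $Y$ and is a hypersurface $\varphi=0$ in a smooth $Y$-scheme with a relative volume form $\beta$, then $\omega_Z=\psi^*\omega_Y\otimes\omega_{Z/Y}$, where $\omega_{Z/Y}$ is freely generated by the residue of $\beta/\varphi$. On the smooth locus of $Z/Y$ this residue is, up to sign, the form $\gamma|_Z$ defined by $\beta=d\varphi\wedge\gamma$.
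\end{itemize}

By the second fact, applied to $\Spec T[1/g]=\Spec C\times\mathbb G_m^l$,
\[
\theta=\eta\otimes\dlog u,\qquad\text{where }\dlog u=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_l}{u_l},
\]
is a rational section of the canonical sheaf which is homogeneous of degree zero. It has order zero at each non-homogeneous prime of height one, since such a prime lies over the generic point of $\Spec C$. The order at the other primes is given by the next lemma. In the setting of \cite{PS}, it amounts to the formula for the canonical divisor given there.

\begin{Lemma}\label{local}
Let $p\in\PP_1$ and $Q=Q_p$. Then $T_Q$ is the local ring of a prime divisor on a normal model of $L$, and
\[
\mu_p\ord_Q(\theta)=\alpha_p-\mu_p.
\]
\end{Lemma}

\begin{proof}
Put $w=\ord_Q$. By \eqref{mu}, $w(G)=\ZZ$, and the value of $w$ on an element of $K_0[u^{\pm1}]$ is the minimum of its values on the homogeneous components.

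Suppose first that $w$ is trivial on $K_0$. After a monomial change of the $u_i$, which alters $\theta$ only by a sign, we have $w(u_1)=1$ and $w(u_i)=0$ for $i>1$. Then $T_Q$ is the local ring of the divisor $u_1=0$ in $\Spec C\times\mathbb A^1\times\mathbb G_m^{l-1}$. So $\ord_Q(\theta)=-1$, as required since $\alpha_p=0$.

Otherwise $p=V$, and $w|_{K_0}=m\ord_W$ with $W$ as in Lemma~\ref{restrict}, where $m=m_V/\mu_V$ is a positive integer. Choose an affine neighborhood $\Spec C'$ of the generic point of $W$ on which $W$ is defined by a prime element $\pi$ and the canonical sheaf has a free generator $\eta_0$.

The elements $\pi,u_1,\dots,u_l$ freely generate a subgroup of $G$. Together with $\OO_W^\times$ it generates $G$, so $w$ maps it onto $\ZZ$. Choose a basis $z_0,\dots,z_l$ of this subgroup with $w(z_0)=1$ and $w(z_i)=0$ for $i>0$. Let $\zeta_0,\dots,\zeta_l$ be indeterminates. Write $\pi$ and $u_i$ as Laurent monomials in the $z$'s, and let $\tilde\pi$ and $\tilde u_i$ be the same monomials in the $\zeta$'s. The exponent of $\zeta_0$ in $\tilde\pi$ is $m$. Put
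\[
B'=C'[\zeta_0,\zeta_1^{\pm1},\dots,\zeta_l^{\pm1}]/(\varphi),\qquad\varphi=\tilde\pi-\pi.
\]
Up to a unit, $\varphi$ is monic in $\zeta_0$, so $B'$ is free over $C'$. It therefore embeds in $B'[1/\pi]=C'[1/\pi][u^{\pm1}]\subset L$, with $\zeta_i\mapsto z_i$. Thus $B'$ is a subring of $T_Q$ with field of fractions $L$, and
\[
B'/z_0B'=(C'/\pi C')[z_1^{\pm1},\dots,z_l^{\pm1}].
\]
Distinct monomials in $z_1,\dots,z_l$ have distinct degrees, because a monomial of degree zero is a power of $\pi$, and $w(\pi)\neq0$. Hence $w$ vanishes on $B'\setminus z_0B'$. So $T_Q$ dominates the discrete valuation ring $B'_{(z_0)}$, and they are equal. Since the normal locus of $\Spec B'$ is open, the first assertion follows.

For differentials relative to $C'$ we have $d\varphi=d\tilde\pi$. Therefore, where $\zeta_0\ne0$,
\[
d\zeta_0\wedge\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge\frac{d\zeta_l}{\zeta_l}
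=\pm\zeta_0\,\frac{d\tilde\pi}{\tilde\pi}\wedge\dlog\tilde u
=\pm\frac{\zeta_0}{\tilde\pi}\,d\varphi\wedge\dlog\tilde u .
\]
The change of basis has determinant $\pm1$, so this holds in every characteristic. By the third fact above, $\omega_{B'}$ is generated by $(z_0/\pi)\,\eta_0\otimes\dlog u$. Hence
\[
\ord_Q(\theta)=w(\eta/\eta_0)+w(\pi/z_0)=m(1+\ord_W\eta)-1.
\]
Multiplying by $\mu_V$ gives the assertion.
\end{proof}

In particular, $\td_kT/Q_p=r-1$ for $p\in\PP_1$. Conversely, this equality forces $\hgt Q_p=1$, because the transcendence degree drops at each step of a chain of primes. This completes the proof of (2).

The next lemma justifies our definition of $\omega_T$. It is a graded form of Nagata's description of such Krull rings as rings of functions on quasi-affine varieties \cite{N}; see also \cite{Wi}.

\begin{Lemma}\label{open}
There are finitely many $g_i\in S$ such that each $T[1/g_i]$ is finitely generated over $k$ and $Z=\bigcup_i\Spec T[1/g_i]$ contains every prime of height at most one.
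\end{Lemma}

\begin{proof}
Take $g$ as in Lemma~\ref{generic}. It remains to cover the finitely many primes $Q$ of height one that contain $g$, and these are homogeneous. Fix one of them. Choose a finitely generated graded subalgebra $T'\subset T$ such that $g\in T'$, $T'[1/g]=T[1/g]$ and $\td_kT'/(Q\cap T')=r-1$. Its normalization is finite, graded and contained in $T$, so we may assume that $T'$ is normal. Then $Q'=Q\cap T'$ has height one and $T'_{Q'}=T_Q$.

Choose a homogeneous $g_Q\in T'\setminus Q'$ lying in all the other minimal primes of $gT'$. A prime of $T'$ of height one that does not contain $g_Q$ either equals $Q'$ or does not contain $g$. In both cases its local ring contains $T$. Hence $T\subset T'[1/g_Q]$, and $T[1/g_Q]=T'[1/g_Q]$ is finitely generated.
\end{proof}

Since $Z$ is a normal variety, $\theta$ has a divisor $\Xi$ on $Z$. We have seen that $\Xi\in\HDiv(T)$, and $\Phi(\Xi)=\Theta$ by Lemma~\ref{local}. In particular $\Theta$ is a finite sum. By reflexivity of $\omega_Z$ and \eqref{module},
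\[
\omega_T=H^0(Z,\omega_Z)=N_\Theta\cdot\theta.
\]
As $\theta$ has degree zero, this is an isomorphism $N_\Theta\simeq\omega_T$ of graded modules. The remaining assertions of (4) follow from (3). Theorem~\ref{Main} is proved.

\section{Proofs of Theorems~\ref{Iitaka}, \ref{Big} and Proposition~\ref{LC}}

\begin{proof}[Proof of Theorem~\ref{Iitaka}]
A model $Y$ as in the statement exists by Lemma~\ref{restrict}. Let $y\in Y$ be the center of $v_p|_{K_0}$, and let $M_p$ be the span of $M_p^+$.

Suppose that $c(p)\le1$, so that $M_p=\ker v_p$. Take an effective ample Cartier divisor $A$ on $Y$ avoiding $y$. For each component $V$ of $f^*A$, the valuation $v_V|_{K_0}$ is non-trivial and has a center different from $y$. So $v_V$ is not a multiple of $v_p$ on $M$, and it is positive somewhere on $M_p^+$. Hence some $x\in M_p^+$ has $\dv(x)\ge f^*A$, and $\Sigma_p\ne\emptyset$.

Now suppose that $\dv(x)=f^*A+E$ as in the statement. Replacing $x$ by a positive multiple and adding an element of $K_0^\times$, we may assume that $A$ is effective and avoids $y$. Then $x\in M_p^+$. Thus every element of $\Sigma_p$ has a positive multiple in $\deg M_p^+$. On the other hand, $\deg(x+M_p^+)\subset\Sigma_p$. Therefore
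\[
\deg M_p=\operatorname{span}\Sigma_p .
\]
If $b$ is a regular function on the affine variety $Y\setminus A$ which is a unit at $y$, then $Nx+b\in M_p^+$ for $N\gg0$. Such functions generate $\OO_{Y,y}^\times$. So $M_p$ contains $\OO_{Y,y}^\times\otimes\RR$, which is the kernel of $v_p$ on $K_0^\times\otimes\RR=\ker(\deg)$. Hence $M_p\cap\ker(\deg)$ has codimension $\delta$ in $\ker(\deg)$. Adding the codimension of $\deg M_p$ in $\Lambda\otimes\RR$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Big}]
Assume (a), and take $h\in H$ with $\dv(h)\ge A$, where $A$ is ample Cartier. Let $V\in C^1(X)$ and $j\in J$. For $N\gg0$ there are $b,b'\in K^\times$ with $\dv_X(b)+NA\ge V$ and $\dv_X(b')+NA+D_j\ge0$. Then $bh^N\in Q_V$ and $b't_jh^N\in Q_j$, which proves (b). Conversely, (b) implies (a) by \eqref{star}, applied to the components of an effective ample divisor. By Lemma~\ref{convex}~(1), (b) implies $G=H$ and hence (c). Finally, if (c) holds, then $K(t_1,\dots,t_s)$ is algebraic over $L$. So no $v_p$ is trivial on $L$, and (b) holds.

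Assume these conditions. Then $G=H$ and $K_0=K$. We apply Theorem~\ref{Iitaka} with $Y=X$, so that $\delta=1$ for $p=V$ and $\delta=0$ for $p=j$. By definition, $\Sigma_p=\emptyset$ exactly when $p\in\EE\cup(J\setminus U)$.

Suppose that $\Sigma_p\neq\emptyset$, and take $x\in M$ with $\dv(x)=A+E$, $E\ge0$ and $E_p=0$. For any $\RR$-divisor $F$, there are $b\in K^\times\otimes\RR$ and $N\ge0$ such that $\dv(b)+F+NA$ is effective with coefficient zero at $p$. Indeed, it suffices to treat $F=\pm V'$ for a prime divisor $V'$, and then $\OO(F+NA)$ is globally generated for large integers $N$. Take $F=D_i$ with $i\ne p$. The element $(N+1)x+b+t_i$ of $M$ then has its degree in $\Sigma_p$. So the span of $\Sigma_p$ contains the $i$-th unit vector for every $i\neq p$, and $c(p)\le1$. This proves $\PP_2=\EE\cup(J\setminus U)$.

We have $v_j(H)=\ZZ$ and $v_V(H)=\ZZ+\sum_i\ZZ(D_i)_V$. The latter group is discrete exactly when all $(D_i)_V$ are rational. So (1) follows from Theorem~\ref{Main}~(1), and $\mu_j=1$, $\mu_V=1/e_V$.

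No two of the $v_p$ are proportional on $H$. By Theorem~\ref{Main}~(2) and (3),
\[
\Cl(T)\simeq\Big(\bigoplus_{V\notin\EE}\ZZ\tfrac1{e_V}V\oplus\bigoplus_{j\in U}\ZZ[j]\Big)\Big/\dv^\circ(H).
\]
Here $\dv^\circ(t_j)=D_j|_{X^\circ}+[j]$ for $j\in U$, and $\dv^\circ(t_j)=D_j|_{X^\circ}$ for $j\notin U$. Eliminating the generators $[j]$ gives (2).

Finally, let $K_X$ be the divisor of $\eta$. Then $\alpha_V=1+(K_X)_V$ and $\alpha_j=0$, so
\[
\Theta=K_X|_{X^\circ}+\Delta-\sum_{j\in U}[j].
\]
This gives the formula for $\omega_T$ in (3). Its class is as stated, because $-[j]$ is equivalent to $D_j$ for $j\in U$, while $q(\overline{D_j})=0$ for $j\notin U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{LC}]
Suppose that $H_I^r(T)\ne0$, so that $I\ne T$. The ring $T_0$ is a field finite over $k$. Choose a finitely generated graded $T_0$-subalgebra $T'\subset T$ which has field of fractions $L$ and contains homogeneous generators of $I$. Let $\mathfrak m$ be its homogeneous maximal ideal. We have $\dim T'=r$.

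Let $\mathfrak a\subset\mathfrak m$ be a homogeneous ideal and $x\in\mathfrak m$ a homogeneous element. Since $\dim T'_{\mathfrak m}[1/x]<r$, the graded module $H^r_{\mathfrak a}(T[1/x])$ vanishes after localization at $\mathfrak m$, and is therefore zero. So $H^r_{\mathfrak a+(x)}(T)\to H^r_{\mathfrak a}(T)$ is surjective. Starting with the generators of $I$ and adjoining those of $\mathfrak m$ one at a time, we obtain $H^r_{\mathfrak m}(T)\ne0$.

The functor $H^r_{\mathfrak m}$ is right exact, so $H^r_{\mathfrak m}(T)=H^r_{\mathfrak m}(T')\otimes_{T'}T$. Taking graded duals, we find a non-zero $T'$-linear map $T\to\omega_{T'}$. Both modules are torsion-free of rank one, so the map is injective. Hence $T$ is a finite $T'$-module, and it is Noetherian.
\end{proof}

\end{document}
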